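\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\cL}{\mathcal L}
\newcommand{\elb}{\overline E_\lambda}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\orho}{\overline\rho}
\newcommand{\osig}{\overline\sigma}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sym}{Sym}
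\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\NS}{NS}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Five-dimensional compatible systems at every prime]{Irreducibility at every prime for five-dimensional compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\rho_\lambda\colon G_\Q\to\GL_5(\elb))_\lambda$ be a weakly compatible system with an irreducible member. We prove that \emph{every} member is irreducible if the Hodge--Tate weights are distinct, or if the system is odd and orthogonal and the weights are not all equal. If the system is strictly compatible, almost all members are then residually irreducible. For any strictly compatible system of dimension five whose weights are not all equal, we show that the set of $\lambda$ for which $\rho_\lambda$ is irreducible is either cofinite or of density zero.

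These results strengthen a theorem of Duan, Wang and Weiss, and assume neither purity nor integrality. We use spinor norms of Frobenius elements to carry orthogonality from one prime to another.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a number field $E$, and consider a compatible system
\[(\rho_\lambda\colon G_\Q\to\GL_n(\elb))_\lambda\]
of semisimple representations of $G_\Q=\Gal(\overline\Q/\Q)$. Its members are linked only by local data, yet they are expected to have the same global structure. The simplest form of this expectation is the following.

\begin{question}\label{q}
If one member $\rho_{\lambda_0}$ is irreducible, must every member be irreducible?
\end{question}

Take $n=5$. Call a representation \emph{orthogonal} if it is conjugate to one valued in $\GO_5$, and \emph{odd} if a complex conjugation $c$ has trace $\pm1$. Duan, Wang and Weiss \cite[Thm.~1.2]{DWW} consider strictly compatible systems whose Hodge--Tate weights are not all equal. They show that irreducibility passes from $\lambda_0$ to all but finitely many $\lambda$ in three cases: when the weights are distinct, when every member is orthogonal, and when $\rho_{\lambda_0}$ is not orthogonal.

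Our first theorem has no exceptional primes. We say that a set of primes $\lambda$ has \emph{positive density} if its set of residue characteristics has positive upper Dirichlet density, and \emph{density zero} otherwise.

\begin{theorem}\label{thm:every}
Let $(\rho_\lambda\colon G_\Q\to\GL_5(\elb))_\lambda$ be a weakly compatible system with an irreducible member $\rho_{\lambda_0}$. Assume one of the following.
\begin{enumerate}
\item The Hodge--Tate weights are distinct.
\item No weight occurs more than twice, every $\rho_\lambda$ is odd, and $\rho_\lambda$ is orthogonal for a set of $\lambda$ of positive density.
\item The weights are not all equal, and every $\rho_\lambda$ is odd and orthogonal.
\item $\rho_{\lambda_0}$ is not orthogonal.
\end{enumerate}
Then $\rho_\lambda$ is irreducible for every prime $\lambda$.
\end{theorem}

Thus Question~\ref{q} has a positive answer for all regular weakly compatible systems of dimension five. At primes above $2$ and $3$, parts (i)--(iii) depend on the preprints \cite{OAI} and \cite{Zhang} on the Fontaine--Mazur conjecture.

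Our second theorem assumes neither regularity nor oddness, and its first assertion does not assume self-duality.

\begin{theorem}\label{thm:dichotomy}
Let $(\rho_\lambda\colon G_\Q\to\GL_5(\elb))_\lambda$ be a strictly compatible system whose Hodge--Tate weights are not all equal. Then the set of $\lambda$ for which $\rho_\lambda$ is irreducible is either cofinite or of density zero. It is cofinite if it is non-empty and $\rho_\lambda$ is orthogonal for a set of $\lambda$ of positive density.
\end{theorem}

Together, these two theorems contain \cite[Thm.~1.2]{DWW}. The third concerns the semisimplified reductions $\orho_\lambda$, and allows all five weights to be equal.

\begin{theorem}\label{thm:residual}
Let $(\rho_\lambda\colon G_\Q\to\GL_5(\elb))_\lambda$ be a strictly compatible system with an irreducible member. Assume either one of the conditions of Theorem~\ref{thm:every}, or that every $\rho_\lambda$ is odd and orthogonal. Then $\orho_\lambda$ is absolutely irreducible for all but finitely many $\lambda$.
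\end{theorem}

Question~\ref{q} goes back to Serre \cite{SerreAb}. For regular systems, and up to finitely many primes, it was answered by Hui \cite{Hui4} for $n\le4$, and by Dai \cite{Dai} for essentially self-dual systems with $n=6$. Lee \cite{Lee} treats regular systems of spin type.

Lee also reports \cite[\S1]{Lee} that OpenAI has announced the independence of $\lambda$ of the isomorphism class of the connected monodromy group, for systems that are \emph{pure and integral} up to twist. We know this announcement only from that description, and we do not use it. It would give another way to finish the proof of Theorem~\ref{thm:every}(i) once potential automorphy is established, and it would cover the characteristic zero part of Corollary~\ref{cor:tate}. However, irregular compatible systems are not known to be pure or integral, and the announced result, as described, does not concern residual representations.

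The substantial case of our theorems is that in which $\rho_{\lambda_0}$ has monodromy group $\SO_5$ up to twist. Another member can then be reducible in two ways.
\begin{enumerate}
\item Its monodromy group has a quotient $\SO_3$. Following the strategy of Ribet \cite{Ribet} and of the papers above, we place the resulting three-dimensional representation in a compatible system. A comparison of ranks, of the kind used in \cite{HL,Lee}, shows that one such quotient suffices for a contradiction.
\item Its monodromy group is $\Symp_4$. This group has the same maximal torus and Weyl group as $\SO_5$, so the Frobenius tori of Larsen and Pink \cite{LP} do not distinguish the two. For regular weights it is excluded by an argument of Calegari \cite{Cal}, carried out in \cite[\S4.5]{DWW}. For irregular weights it is excluded in \cite{DWW} by hypothesis.
\end{enumerate}
Our main contribution concerns the second case. Let $Q_p$ be the characteristic polynomial of $\Frob_p$. At an orthogonal prime, $-Q_p(-1)/32$ is a spinor norm \cite{Zas}. We show that a positive density of orthogonal primes forces a global identity among the square classes of these numbers (Theorem~\ref{thm:spinor}). For the cohomology of varieties, square classes of this kind were studied by Elsenhans and Jahnel \cite{EJ}. We use the identity in the opposite direction, to \emph{prove} orthogonality. At large $\lambda$ it is incompatible with the residual image of a symplectic representation. At an arbitrary $\lambda$ it can be tested in a neighbourhood of complex conjugation.

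We do not settle Question~\ref{q} for all five-dimensional systems. What remains is the case of monodromy $\SO_5$ and irregular weights outside conditions (ii) and (iii) of Theorem~\ref{thm:every}. In particular, we do not exclude finitely many reducible members of a system that is not odd, or a density zero set of irreducible members in a system that is otherwise of type $\Symp_4$. When all weights are equal, our only result in this case is Theorem~\ref{thm:residual}.

\subsection{The Tate conjecture}

Let $X/\Q$ be a smooth projective geometrically connected surface with $p_g=2$. Suppose that $\NS(X_{\overline\Q})\otimes\Q$ has a Galois stable subspace $A$ of dimension $b_2(X)-5$ on which the intersection form is non-degenerate. Let $T_\ell$ be the orthogonal complement of $A$ in $H^2(X_{\overline\Q},\Q_\ell(1))$.

\begin{corollary}\label{cor:tate}
If $T_\ell$ is absolutely irreducible for one prime $\ell$, then it is so for every $\ell$, and the codimension one $\ell$-adic Tate conjecture holds for $X$ for every $\ell$. For all but finitely many $\ell$, the reduction of $T_\ell$ is absolutely irreducible.
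\end{corollary}

For the set $\mathcal S$ of cubic covers of $y^2+(t+3)xy+y=x^3$ defined in \cite[\S1.1]{DWW}, Duan, Wang and Weiss prove the Tate conjecture for almost all $\ell$, outside a finite subset of $\mathcal S$ that may depend on $\ell$. They do so by showing that $T_\ell$ is absolutely irreducible for all but finitely many $X\in\mathcal S$. By the corollary, a single finite subset serves for all primes $\ell$.

\section{Compatible systems of Galois representations}

\subsection{Preliminaries}

A \emph{compatible system} is a family of continuous semisimple representations $\rho_\lambda\colon G_\Q\to\GL_n(\elb)$, with a finite set of primes $S$ and polynomials $Q_p\in E[X]$ for $p\notin S$, such that $\rho_\lambda$ is unramified at $p$ and $\det(X-\rho_\lambda(\Frob_p))=Q_p(X)$ whenever $p\notin S$ and $\lambda\nmid p$. We write $\ell$ for the residue characteristic of $\lambda$. When we say that a representation lies in a compatible system, we allow $E$ to be enlarged.

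The system is \emph{weakly compatible} if each $\rho_\lambda$ is de Rham at $\ell$, and crystalline if $\ell\notin S$, with Hodge--Tate weights independent of $\lambda$. It is \emph{strictly compatible} if moreover, for each $p$, the Frobenius semisimple Weil--Deligne representation at $p$ is independent of $\lambda\nmid p$. Strict compatibility implies:
\begin{itemize}
\item[(U)] for each $p\in S$, some open subgroup of the inertia group $I_p$ acts unipotently in $\rho_\lambda$ for all $\lambda\nmid p$.
\end{itemize}
A weakly compatible system with property (U) satisfies the two standing hypotheses of \cite{Hui}, bounded tame inertia weights and potential semistability; see \cite[\S3.1]{DWW}.

A representation is \emph{regular} if its Hodge--Tate weights are distinct, and \emph{Lie irreducible} if it is irreducible on every open subgroup.

\subsection{Independence of $\lambda$ results}

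Let $\bG_\lambda$ be the Zariski closure of $\rho_\lambda(G_\Q)$.

\begin{theorem}[{Serre, see \cite[\S6]{LP}; Hui \cite[Thm.~3.19, Rem.~3.22]{HuiMRL}}]\label{thm:indep}
In a compatible system, the kernel of $G_\Q\to\bG_\lambda/\bG_\lambda^\circ$, the conjugacy class in $\GL_n$ of a maximal torus of $\bG_\lambda^\circ$, and the semisimple rank of $\bG_\lambda^\circ$ are independent of $\lambda$.
\end{theorem}

\subsection{Lifting Galois representations}

\begin{theorem}[{Patrikis \cite[Prop.~5.5]{Pat}; see \cite[\S2.3]{DWW}}]\label{thm:lift}
A representation of $G_\Q$ in $\SO_3(\Qlb)=\PGL_2(\Qlb)$, or in $\SO_5(\Qlb)=\mathrm{PGSp}_4(\Qlb)$, that is unramified almost everywhere and de Rham at $\ell$ has a lift with the same properties to $\GL_2(\Qlb)$, respectively $\GSp_4(\Qlb)$. If it is crystalline at $\ell$, the lift can be taken crystalline.
\end{theorem}

\section{Subrepresentations of compatible systems}

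This section collects known automorphy results in the form we need.

\begin{theorem}\label{thm:pa}
Let $(R_\lambda)_\lambda$ be weakly compatible. For all $\lambda$ above a density one set of rational primes, the following holds. Every regular, Lie irreducible subrepresentation $\tau$ of $R_\lambda$ with values in $\SO_d$, $d$ odd, lies in a compatible system. Moreover, for some totally real field $L$, the restriction $\tau|_{G_L}$ is attached to a regular algebraic, essentially self-dual, cuspidal representation of $\GL_d(\mathbb A_L)$.

If $(R_\lambda)_\lambda$ is strictly compatible and $d=3$, this holds for all but finitely many $\lambda$.
\end{theorem}

\begin{proof}
Above a density one set of primes, Lie irreducible constituents are residually irreducible on $G_{\Q(\zeta_\ell)}$; see \cite[\S3.1.1]{DWW}, which builds on \cite{PSW,BH}. For large $\ell$ they are also Fontaine--Laffaille, hence potentially diagonalisable \cite[Lem.~1.4.3]{BLGGT}. So \cite[Thm.~C]{BLGGT} applies (compare \cite[Prop.~4.2]{Lee}). The last assertion is \cite[Prop.~2.12(b)]{Hui4}.
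\end{proof}

\begin{theorem}[{\cite{BC}, see \cite[Thm.~2.1.1]{BLGGT}; \cite{Taibi}}]\label{thm:sign}
Let $L$ be totally real, let $d$ be odd, and let $\pi$ be a regular algebraic, essentially self-dual, cuspidal representation of $\GL_d(\mathbb A_L)$. At every prime, the Galois representation attached to $\pi$ is valued in $\GO_d$, and complex conjugations have trace $\pm1$ in it.
\end{theorem}

\begin{theorem}\label{thm:fm}
Let $\sigma\colon G_\Q\to\GL_2(\Qlb)$ be irreducible, unramified almost everywhere, and de Rham at $\ell$ with distinct weights. If $\det\sigma(c)=-1$, then $\sigma$ is a twist of the representation attached to a cuspidal eigenform.
\end{theorem}

This is the work of many people. It was completed for $\ell\ge5$ by Pan \cite{Pan}, for $\ell=3$ by Zhang \cite[Thm.~1.0.2]{Zhang}, and for $\ell=2$ in \cite{OAI}.

\begin{corollary}\label{cor:fm}
Let $\tau\colon G_\Q\to\SO_3(\Qlb)$ have Zariski dense image, and be unramified almost everywhere, de Rham at $\ell$ and regular. If $\tau(c)\ne1$, then $\tau$ lies in a compatible system.
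\end{corollary}

\begin{proof}
Write $\tau=\Ad^0\sigma$ with $\sigma$ as in Theorem~\ref{thm:lift}. Then $\sigma$ is irreducible and regular. The involution $\sigma(c)$ is not scalar, so it has determinant $-1$. Apply Theorem~\ref{thm:fm}.
\end{proof}

\section{Monodromy groups in dimension five}

From now on, $(\rho_\lambda)_\lambda$ is weakly compatible of dimension five and $\rho_{\lambda_0}$ is irreducible.

\subsection{Reduction to the orthogonal case}

The next lemma is a version of the reduction in \cite[\S4.2]{DWW} with no condition on the weights.

\begin{lemma}\label{lem:reduce}
One of the following holds.
\begin{itemize}
\item[(a)] For every $\lambda$, the representation $\rho_\lambda$ is irreducible and the derived group of $\bG_\lambda^\circ$ is trivial or $\SL_5$.
\item[(b)] After twisting the system by a finite order character and a power of the cyclotomic character, $\bG_{\lambda_0}$ is $\SO_5$, or $\PGL_2$ acting by $\Sym^4$.
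\end{itemize}
\end{lemma}

\begin{proof}
Since $5$ is prime, Clifford theory shows that $\bG_{\lambda_0}^\circ$ acts by scalars, or by five distinct characters that $G_\Q$ permutes transitively, or irreducibly.

In the first case, $\rho_{\lambda_0}\otimes\rho_{\lambda_0}^\vee$ has finite image. By Theorem~\ref{thm:indep} and Chebotarev's theorem, all the $\rho_\lambda\otimes\rho_\lambda^\vee$ factor through one finite group and have the same character. Each contains the trivial representation once, so (a) holds.

In the second case, every $\bG_\lambda^\circ$ is a torus with five distinct weights. Choose $g\in G_\Q$ acting as a $5$-cycle on the weight lines of $\rho_{\lambda_0}$. All characteristic polynomials on $\rho_{\lambda_0}(g)\bG_{\lambda_0}^\circ$ have the form $X^5-d$. By Theorem~\ref{thm:indep} and Chebotarev's theorem, the same holds on $\rho_\lambda(g)\bG_\lambda^\circ$, so on this coset all ratios of eigenvalues are fifth roots of unity. A cycle of length $k$ on the weight lines of $\rho_\lambda$ gives a ratio of order $k$, so $k$ is $1$ or $5$. If all five lines were fixed, the ratios would be non-constant on the coset, because the weights are distinct. Hence $g$ acts as a $5$-cycle, and (a) holds.

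In the third case, the derived group $H$ of $\bG_{\lambda_0}^\circ$ is $\SL_5$, $\SO_5$ or $\PGL_2$. If $H=\SL_5$, every $\bG_\lambda^\circ$ has semisimple rank $4$, and (a) holds. Otherwise $H$ has trivial centre and no outer automorphisms, so its normaliser is $\mathbb G_m\times H$. Thus $\rho_{\lambda_0}=\chi\otimes\rho'$ with $\rho'$ valued in $H$. Both $\chi^2\subset\rho_{\lambda_0}^{\otimes2}$ and $\chi^5=\det\rho_{\lambda_0}$ are de Rham. So $\chi$ is de Rham, and is the product of a finite order character and a power of the cyclotomic character. This gives (b).
\end{proof}

\subsection{The orthogonal case}\label{sec:orth}

Assume (b) and make the twist, which affects none of our hypotheses or conclusions. We also replace $E$ by the field generated by the coefficients of the new $Q_p$. This is harmless, since a member of the system is determined by the embedding of that field in $\Qlb$. We write $\rho_j$ and $\bG_j$ for the member and the group belonging to $j\colon E\to\Qlb$.

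By Theorem~\ref{thm:indep}, every $\bG_\lambda$ is connected and semisimple, with the same maximal torus as $\bG_{\lambda_0}$. The Hodge--Tate weights are $\{0,\pm a,\pm b\}$ with $0\le a\le b$. Since $\det\rho_\lambda=1$, an odd member has $\rho_\lambda(c)$ with eigenvalues $1,1,1,-1,-1$.

If $\bG_{\lambda_0}=\PGL_2$, then $b=2a$. Each $\bG_\lambda$ is either $\PGL_2$ acting by $\Sym^4$, or $\SL_2$ acting by $\Sym^2\oplus\Sym^1$. The latter representation is not orthogonal. These two subgroups of $\GL_5$ have the same maximal torus, so the formal character alone does not separate them.

\emph{For the rest of this section and in Section~\ref{sec:spinor}, assume that $\bG_{\lambda_0}=\SO_5$.} The weights of $\bG_\lambda$ are then $0,\pm x,\pm y$, where $x,y$ is a basis of the character group. The weights of each constituent sum to zero, so they form a union of some of $\{0\}$, $\{\pm x\}$ and $\{\pm y\}$. This leaves five possibilities over $\elb$.
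\[
\begin{array}{|l|l|l|l|}\hline
\bG_\lambda&\text{Constituents}&\text{Orthogonal}&\text{Values of }k\\\hline
\SO_5&5&\text{yes}&\\
\Symp_4&4+1&\text{no}&\\
\SO_4&4+1&\text{yes}&(b+a,\ b-a)\\
\SO_3\times\SL_2&3+2&\text{no}&(a,\ 2b)\text{ or }(b,\ 2a)\\
\SL_2\times\SL_2&2+2+1&\text{no}&(2a,\ 2b)\\\hline
\end{array}
\]
In the last three rows, the two simple ideals of $\Lie\bG_\lambda$ give subrepresentations
\[\tau\colon G_\Q\to\bG_\lambda\twoheadrightarrow\SO_3\]
of $\rho_\lambda\otimes\rho_\lambda^\vee$. We call them the \emph{adjoint factors} of $\rho_\lambda$. Their Hodge--Tate weights are $\{0,\pm k\}$, with $k$ as in the last column.

\begin{lemma}\label{lem:rank}
No adjoint factor lies in a compatible system.
\end{lemma}

\begin{proof}
Suppose that an adjoint factor of $\rho_\lambda$ is the member $\tau_\lambda$ of a system $(\tau_\mu)_\mu$, over a common coefficient field. The monodromy groups of $\tau_\lambda$ and of $\rho_\lambda\oplus\tau_\lambda$ have ranks $1$ and $2$. By Theorem~\ref{thm:indep}, so do the corresponding groups $J'$ and $J$ at a prime above $\lambda_0$. The kernel of $J\to J'$ is normal in $\SO_5$, and it has positive dimension because $\dim J'\le9$. So it is $\SO_5$, and $J$ has rank $3$, a contradiction.
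\end{proof}

\begin{corollary}\label{cor:simple}
If $b>0$, then $\bG_\lambda$ is $\SO_5$ or $\Symp_4$ for all $\lambda$ above a density one set of primes. If the system is strictly compatible, this holds for all but finitely many $\lambda$.
\end{corollary}

\begin{proof}
In each of the last three rows, some adjoint factor is regular. Apply Theorem~\ref{thm:pa} to $(\rho_\lambda\otimes\rho_\lambda^\vee)_\lambda$, and then Lemma~\ref{lem:rank}.
\end{proof}

\subsection{The image of Galois}

The character of $\rho_\lambda$ has values in $E_\lambda$, and the Schur indices of its constituents divide $60$. So $\rho_\lambda^{\oplus60}$ is defined over $E_\lambda$. This gives $\bG_\lambda$ an $E_\lambda$-structure with $\rho_\lambda(G_\Q)\subset\bG_\lambda(E_\lambda)$. Statements such as $\bG_\lambda=\Symp_4$ still refer to the group over $\elb$. Regarded over $\Q_\ell$, the representations $\rho_\ell=\bigoplus_{\lambda\mid\ell}\rho_\lambda^{\oplus60}$ form a compatible system with coefficients in $\Q$. Let $F\supset E$ be a Galois closure of $E/\Q$.

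\begin{proposition}\label{prop:open}
For every $\ell$, the monodromy group of $\rho_\ell$ is $\prod_{\lambda\mid\ell}\Res_{E_\lambda/\Q_\ell}\bG_\lambda$, and the image of $G_\Q$ is open in $\prod_{\lambda\mid\ell}\bG_\lambda(E_\lambda)$.
\end{proposition}

\begin{proof}
For $\iota\colon F\to\Qlb$, let $J\subset\prod_{\kappa\in\Hom(E,F)}\bG_{\iota\kappa}$ be the Zariski closure of the image of $G_\Q$. Fix $\kappa$, and let $J'$ be the projection of $J$ that omits this factor. We claim that $\operatorname{rank}J=\operatorname{rank}J'+2$. Both ranks are independent of $\ell$ and $\iota$ by Theorem~\ref{thm:indep}, so we may assume that $j=\iota\kappa$ induces $\lambda_0$. The kernel of $J\to J'$ is normal in $\bG_j=\SO_5$, and it is enough to show that it is non-trivial.

Suppose that it is trivial. The simple ideal of $\Lie J$ that maps onto $\Lie\bG_j$ then maps non-trivially to $\Lie\bG_{j'}$ for some $j'=\iota\kappa'\ne j$. So $\bG_{j'}$ is $\SO_5$ or $\Symp_4$, and the image of $J$ in $\bG_j\times\bG_{j'}$ has dimension $10$. As $\SO_5$ has no non-trivial finite normal subgroup, this image is the graph of an isogeny $\bG_{j'}\to\bG_j$.

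If $\bG_{j'}=\SO_5$, then $\rho_j\simeq\rho_{j'}$. Hence $\kappa Q_p=\kappa'Q_p$ for all $p\notin S$, contrary to the choice of $E$. If $\bG_{j'}=\Symp_4$, then $\kappa Q_p=\Psi(\kappa'Q_p)$ for almost all $p$, where $\Psi$ replaces roots $1,\alpha^{\pm1},\beta^{\pm1}$ by $1,(\alpha\beta)^{\pm1},(\alpha/\beta)^{\pm1}$. The operation $\Psi$ commutes with Galois conjugation, and $\Psi^2$ squares the roots. Write $\kappa=\gamma\kappa'$ with $\gamma\in\Gal(F/\Q)$ of order $m$. Then $\Psi^{2m}(\kappa'Q_p)=\gamma^{2m}\kappa'Q_p=\kappa'Q_p$. So raising to the power $2^m$ permutes the roots of $Q_p$, which are therefore roots of unity of bounded order. This contradicts $\bG_{\lambda_0}=\SO_5$, and proves the claim.

For any $\iota$ and $\kappa$, the kernel of $J\to J'$ is now a normal subgroup of full rank in the connected semisimple group $\bG_{\iota\kappa}$, so it is the whole group. Thus $J$ is the full product. Finally, a compact Zariski dense subgroup of the $\Q_\ell$-points of a semisimple group is open.
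\end{proof}

\begin{proposition}\label{prop:larsen}
For $\ell$ in a set of density one, and each $\lambda\mid\ell$ with $\bG_\lambda=\Symp_4$, the group $\bG_\lambda$ is split and $\rho_\ell(G_{\Qab})$ contains $\Symp_4(\mathcal O_{E_\lambda})\times\prod_{\lambda'\ne\lambda}\{1\}$ in a suitable basis.
\end{proposition}

\begin{proof}
Larsen \cite[Thm.~3.17]{Lar} proves that, for a density one set of $\ell$, the image of $G_\Q$ in the adjoint monodromy group pulls back to a hyperspecial subgroup of the simply connected cover. By Proposition~\ref{prop:open}, this subgroup has $\Symp_4(\mathcal O_{E_\lambda})$ as a direct factor. That factor is topologically perfect for $\ell\ge5$, and the claim follows by taking commutators.
\end{proof}

For large $\ell$, realise each $\orho_\lambda$ over the residue field of $\lambda$, and regard $V_\ell=\bigoplus_{\lambda\mid\ell}\orho_\lambda$ as a representation over $\F_\ell$. Then $V_\ell\otimes\overline\F_\ell=\bigoplus_j\orho_j$. The \emph{Nori group} $\bN_\ell\subset\GL(V_\ell)$ is the $\F_\ell$-group generated by the one-parameter groups $t\mapsto\exp(t\log u)$, for $u$ of order $\ell$ in the image of $G_\Q$. For large $\ell$, it preserves every Galois stable subspace and every invariant bilinear form on such a subspace. Moreover, every element of order $\ell$ in $\bN_\ell(\F_\ell)$ lies in the image of $G_\Q$ \cite[Thm.~B]{Nori}.

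\begin{proposition}\label{prop:nori}
Assume \textup{(U)}. Let $\ell$ be large, and suppose that each $\bG_\lambda$ with $\lambda\mid\ell$ is $\SO_5$, $\SO_4$ or $\Symp_4$. Then $\bN_\ell=\prod_j\bN_j$ over $\overline\F_\ell$, where $\bN_j$ acts on $\orho_j$ and
\[\bN_j\in\{\Symp_4,\ \SL_2\times\SL_2\}\ \text{ if }\bG_j=\Symp_4,\qquad \bN_j\in\{\SO_5,\ \SO_4\}\ \text{ otherwise}.\]
\end{proposition}

\begin{proof}
For large $\ell$, Hui shows that $\bN_\ell$ is semisimple, of rank equal to the semisimple rank of $\rho_\ell$ \cite[Thms.~3.1, 3.12]{Hui}. This rank is $2[E:\Q]$ by Proposition~\ref{prop:open}. In odd characteristic, the semisimplified reduction of a representation with a non-degenerate invariant symmetric or alternating form has a form of the same kind. So $\bN_\ell$ is a semisimple subgroup of full rank in a product of groups $\SO_5$ and $\Symp_4$. Such subgroups correspond to closed root subsystems of full rank, which gives the list.
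\end{proof}

\section{Spinor norms of Frobenius elements}\label{sec:spinor}

In this section we assume in addition that $b>0$ and that $\rho_\lambda$ is orthogonal for a set of $\lambda$ of positive density. Put
\[\theta_\lambda(g)=\det\Bigl(\frac{1+\rho_\lambda(g)}2\Bigr)\in E_\lambda,\qquad \theta_p=-\frac{Q_p(-1)}{32}\in E,\]
so that $\theta_\lambda(\Frob_p)=\theta_p$. Let $P$ be the set of primes $p\notin S$ with $\theta_p\ne0$, and let $M=8\prod_{p\in S}p$. We use the formula of Zassenhaus \cite{Zas}: if $h$ lies in a special orthogonal group and $\det(1+h)\ne0$, then the spinor norm of $h$ is the square class of $\det((1+h)/2)$.

\subsection{A global identity}

\begin{theorem}\label{thm:spinor}
There is an $e\in\{0,1\}$ such that, for $p\in P$, the class of $p^e\theta_p$ in $E^\times/E^{\times2}$ depends only on $p$ modulo $M$.
\end{theorem}

\begin{proof}
Let $\cL$ be a density one set of primes $\ell\nmid M$, unramified in $F$, for which Corollary~\ref{cor:simple} and Proposition~\ref{prop:larsen} hold. Consider pairs $(A,e)$, where $e\in\{0,1\}$ and $A\subset\Hom(E,F)$ contains the inclusion $\mathrm{id}$. For $p,p'\in P$ with $p\equiv p'\pmod M$, put
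\[\beta_{A,e}(p,p')=(pp')^e\prod_{\kappa\in A}\kappa(\theta_p\theta_{p'}).\]
Let $B_{A,e}$ be the subgroup of $F^\times/F^{\times2}$ generated by these elements.

\smallskip\noindent\emph{Step 1: the pair attached to an orthogonal prime.}
Let $\lambda\mid\ell\in\cL$ with $\bG_\lambda=\SO_5$. Over $E_\lambda$, this is the special orthogonal group of a quadratic form. Compose $\rho_\lambda$ with the spinor norm, and then with a character $E_\lambda^\times/E_\lambda^{\times2}\to\{\pm1\}$ that extends the quadratic residue symbol on units. The result is a character of $G_\Q$ of order at most two, unramified outside $S\cup\{\ell\}$. It therefore has the form $\eta\cdot\bigl(\frac{\cdot}{\ell}\bigr)^e$, where $\eta$ has conductor dividing $M$. By the formula of Zassenhaus,
\[\Bigl(\frac{N_{E_\lambda/\Q_\ell}\theta_p}{\ell}\Bigr)=\eta(p)\Bigl(\frac p\ell\Bigr)^e\]
whenever $p\theta_p$ is a unit at $\lambda$.

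Choose $\iota\colon F\to\Qlb$ inducing $\lambda$ on $E$, let $A$ be the set of $\kappa$ such that $\iota\kappa$ induces $\lambda$, and attach $(A,e)$ to $\lambda$. Then
\[\iota\beta_{A,e}(p,p')=(pp')^eN_{E_\lambda/\Q_\ell}(\theta_p\theta_{p'})\]
lies in $\Q_\ell$, and it is a square there if $p\theta_p$ and $p'\theta_{p'}$ are units at $\lambda$ and $p,p'\ne\ell$. If $\lambda$ has degree one, then $A=\{\mathrm{id}\}$.

\smallskip\noindent\emph{Step 2: if $(A,e)$ is attached to a set of positive density, then $B_{A,e}$ is finite.}
Let $\delta>0$ be the upper density of the residue characteristics, and let $F_0\subset F$ be the field generated by the $\beta_{A,e}(p,p')$. Suppose that $k$ of these elements, $\beta_1,\dots,\beta_k$, are independent in $F^\times/F^{\times2}$. By Step~1, all but finitely many of the residue characteristics lie below a degree one prime of $F_0$ that splits completely in $F_0(\sqrt{\beta_1},\dots,\sqrt{\beta_k})$. This extension has degree $2^k$, so $\delta\le2^{-k}$. Hence $k$ is bounded.

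\smallskip\noindent\emph{Step 3: $\bG_\lambda=\SO_5$ for almost all degree one primes $\lambda$ above $\cL$.}
There are only finitely many pairs, so by hypothesis and Step~2 some $B_{A,e}$ is finite. For large $\ell$, all the $\beta_{A,e}(p,p')$ then have even valuation at every prime of $F$ above $\ell$. Take such an $\ell\in\cL$, and suppose that $\lambda\mid\ell$ has degree one and $\bG_\lambda=\Symp_4$.

By Proposition~\ref{prop:larsen}, some $g\in G_{\Qab}$ acts trivially at the other primes above $\ell$, and acts at $\lambda$ by an element of trace $\ell-2$ in a block $\SL_2(\Z_\ell)\subset\Symp_4(\Z_\ell)$. Thus $\theta_\lambda(g)=\ell/4$, and $\theta_{\lambda'}(g)=1$ for the other $\lambda'\mid\ell$. By Chebotarev's theorem, choose primes $p\equiv p'\equiv1\pmod M$, different from $\ell$, whose Frobenius elements in $\rho_\ell$ are close to $\rho_\ell(g)$ and to $1$. Let $\iota\colon F\to\Qlb$ induce $\lambda$. Since $\lambda$ has degree one, $\iota\kappa$ induces $\lambda$ only for $\kappa=\mathrm{id}$. So $\iota\beta_{A,e}(p,p')$ has valuation one, a contradiction.

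\smallskip\noindent\emph{Step 4: conclusion.}
By Step~3, one of the pairs $(\{\mathrm{id}\},0)$ and $(\{\mathrm{id}\},1)$ is attached to each prime in a set of primes of $E$ of Dirichlet density one. They cannot both occur with positive density. For otherwise, by Step~2, the products $pp'$ would lie in finitely many square classes of $F$, whereas $P$ contains infinitely many primes congruent to $1$ modulo $M$. So one pair $(\{\mathrm{id}\},e)$ occurs with Dirichlet density one in $E$. By Step~1, each $(pp')^e\theta_p\theta_{p'}$ is then a square at a density one set of primes of $E$, and hence is a square in $E$.
\end{proof}

The identity does not involve $\lambda$, so it constrains every member of the system.

\begin{corollary}\label{cor:spinor}
Let $\lambda$ be any prime. If $g,g'\in G_\Q$ agree on $\Q(\zeta_{M\ell})$, then $\theta_\lambda(g)\theta_\lambda(g')$ is a square in $E_\lambda$. In particular, $\theta_\lambda(g)$ is a square for all $g\in G_{\Qab}$.
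\end{corollary}

\begin{proof}
We may assume that the product is non-zero. Square classes are open, so we may replace $g$ and $g'$ by Frobenius elements at primes $p,p'\in P\setminus\{\ell\}$ with $p\equiv p'\pmod{M\ell}$. Then $pp'$ is a square in $\Z_\ell$, and Theorem~\ref{thm:spinor} applies. For the last assertion, take $g'=1$.
\end{proof}

\subsection{Large primes}

\begin{proposition}\label{prop:large}
If the system is strictly compatible, then $\bG_\lambda=\SO_5$ for all but finitely many $\lambda$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:simple}, we need only exclude $\bG_\lambda=\Symp_4$ for large $\ell$, and Proposition~\ref{prop:nori} applies. Choose a maximal torus of $\bN_\ell$ over $\F_\ell$, and consider the roots that are twice a weight of the summand $\orho_\lambda$ of $V_\ell$. These are the long roots of $\Symp_4$ in the factors $\bN_j$ with $j$ inducing $\lambda$, and they form a Frobenius stable set. So their root groups generate an $\F_\ell$-subgroup of $\bN_\ell$. Over $\overline\F_\ell$ it is a product of copies of $\SL_2$, each acting by the standard representation on its own plane and trivially on the other weight spaces.

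An $\F_\ell$-simple factor of this subgroup is $\Res_{k/\F_\ell}\SL_2$ for a finite field $k$. For $h\in\SL_2(k)$ we have
\[\det\Bigl(\frac{1+h}2\Bigm|V_\ell\Bigr)=N_{k/\F_\ell}\Bigl(\frac{2+\Tr h}4\Bigr).\]
Choose $h$ so that this is a non-square in $\F_\ell$. The group $\SL_2(k)$ is perfect and generated by elements of order $\ell$, so $h$ is the image of some $g\in G_{\Qab}$. The left side is then the reduction of $\prod_{\lambda'\mid\ell}N_{E_{\lambda'}/\Q_\ell}\theta_{\lambda'}(g)$, which is a square by Corollary~\ref{cor:spinor}. This is a contradiction.
\end{proof}

\subsection{Arbitrary primes}

At a small prime, the image of Galois may be very small, and near the identity $\theta_\lambda$ is a square for any monodromy group. We look near $c$ instead.

\begin{proposition}\label{prop:c}
Let $\lambda$ be any prime such that $\rho_\lambda$ is odd. Then $\bG_\lambda$ is $\SO_5$, $\SO_4$ or $\SO_3\times\SL_2$. In the last case, $c$ has non-trivial image in the first factor.
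\end{proposition}

\begin{proof}
Suppose not. An involution in $\SL_2$ is scalar, so in each remaining case the $(-1)$-eigenspace of $\rho_\lambda(c)$ is a non-degenerate plane $W$ in a symplectic constituent. Let $J\subset\bG_\lambda$ consist of the elements that commute with $\rho_\lambda(c)$ and act trivially on its $(+1)$-eigenspace. This subgroup is defined over $E_\lambda$, and over $\elb$ it is $\SL(W)$. So $J$ is the norm one group of a quaternion algebra $D/E_\lambda$, possibly split.

Let $z\in D$ have reduced trace zero and $\Nrd z\ne0$. If $z$ is small, then $h=(1+z)(1-z)^{-1}$ is an element of $J(E_\lambda)$ close to $1$. By Proposition~\ref{prop:open}, $h=\rho_\lambda(g)$ for some $g$ fixing $\Q(\zeta_{M\ell})$. Now $\rho_\lambda(cg)$ acts by $-h$ on $W$ and trivially on its complement, so
\[\theta_\lambda(cg)=\Nrd\Bigl(\frac{1-h}2\Bigr)=\frac{\Nrd z}{1+\Nrd z}.\]
The denominator is a square for small $z$. By Corollary~\ref{cor:spinor} and scaling, the non-zero values of $\Nrd$ on the trace zero part of $D$ lie in a single square class. But a non-degenerate ternary quadratic form over $E_\lambda$ represents all square classes with at most one exception, and there are at least four classes.
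\end{proof}

\section{The proofs of the main theorems}

\subsection{The proof of Theorem~\ref{thm:every}}

In case (a) of Lemma~\ref{lem:reduce} there is nothing to prove. In case (b), $\rho_{\lambda_0}$ is orthogonal. This proves (iv), and we may normalise the system as in \S\ref{sec:orth}.

\begin{lemma}\label{lem:regular}
If the weights are distinct, then every $\rho_\lambda$ is odd and orthogonal.
\end{lemma}

\begin{proof}
We have $0<a<b$. Choose $\lambda$ for which Theorem~\ref{thm:pa} holds with $R_\lambda=\rho_\lambda\oplus\rho_\lambda^{\otimes2}$, and, if $\bG_{\lambda_0}=\SO_5$, for which Corollary~\ref{cor:simple} holds. Then either $\rho_\lambda$ is Lie irreducible and $\SO_5$-valued, or $\bG_\lambda$ is $\Symp_4$ or $\SL_2$. We exclude the last two cases by Calegari's argument.

If $\bG_\lambda=\Symp_4$, write $\rho_\lambda=\sigma\oplus1$ and $\wedge^2\sigma=\tau\oplus1$. Then $\tau$ has monodromy $\SO_5$ and distinct weights $0,\pm(b-a),\pm(b+a)$. Since $\Tr\sigma(c)\in\{0,\pm4\}$, we have $\Tr\tau(c)\in\{-3,5\}$. If $\bG_\lambda=\SL_2$, let $\tau$ be the three-dimensional constituent of $\rho_\lambda$. Its weights are $0,\pm2a$, and $\Tr\tau(c)=3$. Both cases contradict Theorems~\ref{thm:pa} and~\ref{thm:sign}.

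So Theorem~\ref{thm:pa} applies to $\rho_\lambda$ itself, giving a totally real field $L$ and a cuspidal representation $\pi$. Comparing Frobenius polynomials, $\rho_\mu|_{G_L}$ is attached to $\pi$ for every prime $\mu$. Since $\bG_\mu$ is connected, $\rho_\mu(G_L)$ is Zariski dense in it. The lemma now follows from Theorem~\ref{thm:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
In each of (i)--(iii) we have $b>0$. If $\bG_{\lambda_0}=\PGL_2$, then $b=2a$ and the weights are distinct. By Lemma~\ref{lem:regular} every member is orthogonal, and hence irreducible. So let $\bG_{\lambda_0}=\SO_5$. By Lemma~\ref{lem:regular}, condition (i) implies (iii), and we may assume (ii) or (iii).

Suppose that $\rho_\lambda$ is reducible. If $\bG_\lambda=\SO_4$, then $c$ has eigenvalues $1,1,-1,-1$ on the four-dimensional constituent, and trace $-2$ on its exterior square. That exterior square is the sum of the two adjoint factors, on each of which $c$ has trace $3$ or $-1$. So $c$ is non-trivial in both, and the factor with $k=a+b$ is regular.

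Otherwise $\rho_\lambda$ is not orthogonal, so (ii) holds and $a>0$. By Proposition~\ref{prop:c}, $\bG_\lambda=\SO_3\times\SL_2$ and $c$ is non-trivial in the first adjoint factor. This factor has $k\in\{a,b\}$, so it is regular.

In either case, Corollary~\ref{cor:fm} places an adjoint factor in a compatible system, contradicting Lemma~\ref{lem:rank}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:dichotomy}}

We may assume that some $\rho_{\lambda_0}$ is irreducible. In case (a) of Lemma~\ref{lem:reduce}, and when $\bG_{\lambda_0}=\PGL_2$, we have seen that every member is irreducible. Let $\bG_{\lambda_0}=\SO_5$. The second assertion of the theorem is then Proposition~\ref{prop:large}. The first follows from it, since the table in \S\ref{sec:orth} shows that every irreducible member is orthogonal.\qed

\subsection{The proof of Theorem~\ref{thm:residual}}

We use only weak compatibility and (U). The idea of combining Serre's conjecture with bounds on the weight and level is due to Serre \cite[\S4]{Serre87}. It is applied to regular systems in \cite{Hui4,Hui}.

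By \cite[Thm.~1.2]{Hui}, for almost all $\lambda$, an irreducible member whose monodromy group has only simple factors of type A is residually irreducible. This covers case (a) of Lemma~\ref{lem:reduce}. In case (b), every member is odd and orthogonal, by hypothesis or by Lemma~\ref{lem:regular} and Theorem~\ref{thm:every}. So the same result covers $\bG_{\lambda_0}=\PGL_2$. Let $\bG_{\lambda_0}=\SO_5$, and suppose that $\orho_\lambda$ is reducible for infinitely many $\lambda$. We discard finitely many of them as needed.

\smallskip\noindent\emph{Step 1: the shape of $\orho_\lambda$.}
By Proposition~\ref{prop:nori}, the Nori group acts on $\orho_\lambda$ through $\SO_4$. So $\orho_\lambda$ is the sum of an irreducible four-dimensional representation and a character $\chi$, and $\chi^2=1$ by self-duality. By Fontaine--Laffaille theory, $\chi|_{I_\ell}$ is the $i$th power of the cyclotomic character for some $|i|\le b$. For large $\ell$ this forces $i=0$. Thus $\chi$ is unramified outside $S$, and belongs to a finite set.

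Define $\theta_p$ as in Section~\ref{sec:spinor}. Since $\bG_{\lambda_0}$ is connected, each non-trivial $\chi$ in this set admits a prime $p\notin S$ with $\chi(p)=-1$ and $\theta_p\ne0$. If $\chi$ occurs in $\orho_\lambda$ and $\lambda\nmid p$, then $\theta_p\equiv0\pmod\lambda$. This holds for only finitely many $\lambda$, so we may assume that $\chi=1$.

\smallskip\noindent\emph{Step 2: a two-dimensional odd representation.}
Let $r\colon G_\Q\to\GSp_4(\elb)$ be a crystalline lift of $\rho_\lambda$, with multiplier $\nu$, so that $\wedge^2r\simeq\nu\otimes(\rho_\lambda\oplus1)$. After a cyclotomic twist, its weights are $\{0,a,b,a+b\}$. The constituents of $\wedge^2\overline r$ are two copies of $\overline\nu$ and a representation of dimension four. For large $\ell$, $\wedge^2\overline r$ is semisimple \cite{Serre94}, so Schur's lemma shows that $\overline r$ is reducible. The only decomposition that gives a four-dimensional constituent is $\overline r=\osig_1\oplus\osig_2$ with both summands irreducible of dimension two. Then
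\[\det\osig_1=\det\osig_2=\overline\nu,\qquad\orho_\lambda\simeq1\oplus(\osig_1\otimes\osig_2^\vee).\]
Since $\Tr\rho_\lambda(c)=1$, one of the $\osig_i(c)$ has trace zero. So $\overline\nu(c)=-1$, and $\osig_1$ is odd. Note also that $\Ad^0\osig_1$ is a summand of $\wedge^2\orho_\lambda$.

\smallskip\noindent\emph{Step 3: the level and the weight.}
For $p\notin S\cup\{\ell\}$, the group $I_p$ acts in $r$ by scalars, through a character of $\Z_p^\times$. For $p\in S$, every finite order character of $\Z_p^\times$ is a square times a character of conductor dividing $4p$. Twisting $r$ by a Dirichlet character of conductor prime to $\ell$, we may thus assume that $r$ is unramified outside $S\cup\{\ell\}$ and that $\nu|_{I_p}$ has conductor dividing $4p$ for $p\in S$.

By (U), there is then an open subgroup of $I_p$, independent of $\lambda$, on which $r$ is unipotent up to sign. So the image of wild inertia under $\osig_1$ has bounded order, and $\osig_1$ has bounded conductor \cite[\S4.9]{Serre87}. By Fontaine--Laffaille theory, a cyclotomic twist of $\osig_1$ has Serre weight between $1$ and $a+b+1$, where weight one means unramified at $\ell$, as in \cite{Edi}.

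By Serre's conjecture \cite{KW} and its weight part \cite{Edi,CV}, this twist comes from a Katz cuspidal eigenform of bounded weight and level. For a fixed weight and level and for large $\ell$, its eigenvalues lift to characteristic zero, also in weight one. There are only finitely many newforms of bounded weight and level. Hence there is one newform $f$ such that, for infinitely many $\lambda$, $\Ad^0\osig_1$ is the reduction of $\Ad^0\rho_f$ at a prime above $\lambda$.

\smallskip\noindent\emph{Step 4: conclusion.}
Enlarge $E$ to contain the coefficients of $f$. For each good $p$, the Frobenius polynomial of $\Ad^0\rho_f$ divides that of $\wedge^2\rho_\lambda$ modulo infinitely many primes, so it divides it in $E[X]$. This divisibility is a closed condition, so it holds on the monodromy group $J$ of $\rho_{\lambda_0}\oplus\Ad^0\rho_{f,\lambda_0}$. As in Lemma~\ref{lem:rank}, $J$ contains $\SO_5\times\{1\}$. So $1$ is an eigenvalue of $\wedge^2h$ with multiplicity at least three for all $h\in\SO_5$. For generic $h$ the multiplicity is two, a contradiction.\qed

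\section{The Tate conjecture}

\begin{proof}[Proof of Corollary~\ref{cor:tate}]
By the Weil conjectures and the comparison theorems of $p$-adic Hodge theory, the semisimplifications of the $T_\ell$ form a weakly compatible system with weights $\{-1,-1,0,1,1\}$. It satisfies (U) by de Jong's theorem on alterations; see \cite[\S3.1]{DWW}. The cup product makes every member orthogonal. In the Betti realisation, $c$ exchanges $H^{2,0}$ and $H^{0,2}$, which together have codimension one in the complement of $A$. So every member is odd.

Theorem~\ref{thm:every}(iii) shows that every $T_\ell$ is absolutely irreducible, and the proof of Theorem~\ref{thm:residual} gives the residual statement. In particular $T_\ell^{G_\Q}=0$. So every Galois invariant class in $H^2(X_{\overline\Q},\Q_\ell(1))$ lies in $A^{G_\Q}\otimes\Q_\ell$, which is spanned by classes of divisors defined over $\Q$.
\end{proof}

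\end{document}
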